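\documentclass[final]{aipproc}
\layoutstyle{6x9}
\usepackage{amsmath}
\newcommand{\MET}{{\not\!\!P_T}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\bu}{\mathbf{u}}

\begin{document}

\title{An Exact Missing Momentum Signature for the Origin of Dark Matter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We discuss how the missing transverse momentum at the LHC can separate the Stau Coannihilation (Stau-Co) region from the Hyperbolic Branch (HB) when neither the sparticle mass scale nor the production kinematics is known. We construct a transverse energy correlator $Q$ for which $R=\av{\MET^2}/\av{Q}$ equals $2/3$ for direct two body decays at leading order, for all masses and boosts. Every longer cascade with one invisible particle per chain gives a smaller value. Squark pairs of the Stau-Co type obey $R\ge0.65$. Gluino pairs of the HB type obey $R\le0.45$ for arbitrary couplings, subsequent cascades and spin correlations, if the electroweakinos are below $0.35$ of the gluino mass. The HB bound also holds with untagged radiation, for any recoil up to the gluino mass. The results are analytic and at parton level. The number $0.45$ refers to the limit of heavy squarks and light quarks.
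\end{abstract}

\maketitle

\section{Introduction}

In supersymmetric models with R parity, the relic density of a neutralino LSP is tied to the rest of the spectrum, and collider data can therefore reveal how the dark matter was generated. Two standard possibilities are (i) the Stau-Co region, where a stau lies just above the LSP \cite{coann}, and (ii) the HB, or Focus Point, region, where the scalars are heavy and the Higgsinos are light \cite{HB}. For recent constraints on coannihilating binos and on Higgsinos see \cite{status}.

It was found in \cite{Liu,FLN}, from simulated mSUGRA models, that the mean missing transverse momentum $\av{\MET}$ discriminates between these regions. The effect was attributed qualitatively to short squark decay chains in Stau-Co and long gluino decay chains on the HB. However, $\av{\MET}$ also grows with the mass scale and depends on the boost of the parents, so the separation is tied to the models scanned.

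Decay topologies have also been compared by simulation, using ratios of inclusive observables \cite{Hubisz} and multivariate methods \cite{Cohen}. Analytic results are known for the behavior of distributions near their endpoints \cite{Giudice,Guedes}, and for the boost independent peak of the energy spectrum in two body decays \cite{Agashe}. The contransverse mass \cite{Tovey} exploits invariance under back-to-back boosts, an idea which we also use.

Here we turn the qualitative argument of \cite{Liu,FLN} into a sharp inequality, and derive a gap between the two decay patterns which holds for every production mechanism. Our observable is a weighted integral of the transverse energy-energy correlation of \cite{Ali}. To our knowledge the weight, the identity it satisfies and the resulting bounds are new.

\section{LHC Signatures}

We work at parton level in the narrow width approximation, with massless visible particles and full acceptance. An event contains two parents with masses $M_1,M_2$ and transverse momenta $M_1\bu_1,M_2\bu_2$, and we write $u_a=|\bu_a|$. Visible particles which do not descend from the parents are called radiation. Their total transverse momentum is the recoil $\mathbf X=-M_1\bu_1-M_2\bu_2$. Leading order (LO) means that there is no radiation. The distribution of the parent momenta is arbitrary throughout.

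For fixed production kinematics, the two decays are independent and isotropic in the parent rest frames. This is automatic for squarks. For a Majorana gluino it follows from CPT in the absence of rescattering phases \cite{Majorana}. Indeed, the rate into a final state equals the rate into its charge conjugate with the same momenta and all spins reversed. The sum of the two rates is thus independent of the gluino polarization, and the spin density matrix of the pair drops out of charge blind observables. A lepton veto, or any other charge blind selection of decay channels, preserves this property.

Let $p_i$ be the transverse momentum of the visible particle $i$, and let $\Delta_{ij}\in[0,\pi]$ be the azimuthal separation of a pair. We define
\begin{equation}
Q=\sum_{i\neq j}p_i\,p_j\,K(\Delta_{ij}),\qquad R=\frac{\av{\MET^2}}{\av{Q}},
\end{equation}
where the sum runs over ordered pairs, $K(\Delta)=K_0(\Delta)+\cos\Delta$, and
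\begin{equation}
K_0(\Delta)=\frac1\pi\Big[\big(3+\Delta(\pi-\Delta)\big)\sin\Delta+\frac32(\pi-2\Delta)\cos\Delta\Big].
\label{K0}
\end{equation}
No assignment of particles to decay chains is needed to measure $R$. In the derivations, $Q_\times$ denotes the part of $Q$ from pairs with one particle from each parent. We will see that $\frac12\le K\le\frac52$, so that $Q\ge Q_\times$. Our results are as follows.

(i) \emph{Length of the decay chain.} Consider LO production of two parents of equal mass, with the LSP as the only invisible particle in each chain. Let $s_a$ be the squared invariant mass of the visible particles in chain $a$. Then
\begin{equation}
\av{\MET^2}+\tfrac12\av{s_1+s_2}\le\tfrac23\av{Q}.
\label{res1}
\end{equation}
Equality holds for direct two body decays such as $\tilde q_R\to q\tilde\chi^0_1$. These give $R=2/3$, and any cascade with nonzero visible mass gives less. Up to normalization, $K$ is the only continuous weight for which $R$ in direct decays is independent of the boost.

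(ii) \emph{Stau-Co.} Suppose that each parent yields one jet, with energy $q_a$ in the parent rest frame, and that its other decay products are counted as missing. Let $\mathbf J$ be the sum of the two jet transverse momenta. For any parent masses and any recoil,
\begin{equation}
\av{J^2}\ge\Big[\frac23-\frac49\,\frac{(q_1-q_2)^2}{q_1q_2}\Big]\av{Q_\times}.
\label{res2}
\end{equation}
At LO one has $J=\MET$ and $Q=Q_\times$. Thus $R\ge0.65$ if $q_1$ and $q_2$ differ by at most a factor $1.2$.

(iii) \emph{HB.} Consider gluinos of mass $M$ which decay through any dimension six contact interaction into a fully visible pair of massless quarks and a neutralino or chargino $\tilde\chi_i$. Let all the $\tilde\chi_i$ have masses at most $\xi M$, with $\xi\le1/2$. Their subsequent cascades are arbitrary and may include neutrinos. Then, at LO and also with any radiation such that $X\le M$,
\begin{equation}
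R\le r(A)\equiv\frac{A^2}{2(1-A)},\qquad
A=A(\xi)\equiv\frac{2\,(26+28\xi+27\xi^2+28\xi^3+26\xi^4)}{9\,(11+8\xi+11\xi^2)}.
\label{res3}
\end{equation}
Some values, rounded upward, are
\begin{center}
\begin{tabular}{c|cccc}
$\xi$ & $0$ & $1/6$ & $0.35$ & $1/2$\\ \hline
$A(\xi)$ & $52/99$ & $5/9$ & $3/5$ & $0.65$\\
bound on $R$ & $0.30$ & $0.35$ & $0.45$ & $0.61$
\end{tabular}
\end{center}

These classes describe the two patterns identified in \cite{Liu,FLN}. In Stau-Co the light sleptons make the wino cascades mostly leptonic, so the decays of the light flavor squarks fall under (ii). Squark, wino and bino masses in the typical ratio $5:2:1$ give $q_1/q_2\le8/7$. On the HB, with a large Higgsino component in the LSP, the heaviest $\tilde\chi_i$ is the wino, at about a third of the gluino mass. After a lepton veto the same observable applies to both regions, and at LO
\begin{equation}
R_{\rm HB}\le0.45<0.65\le R_{\rm Stau\mbox{-}Co}.
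\end{equation}
Each bound is linear in the event averages. It is therefore enough to derive it for fixed production kinematics, and it then holds for any mixture of subprocesses in the class.

\section{Transverse Energy Flow}

A massless particle emitted isotropically with unit energy from a parent of four-velocity $U$ has the energy flow $(U\cdot n)^{-3}/4\pi$ per solid angle, where $n=(1,\hat{\mathbf n})$ (see e.g.\ \cite{HM}). Its mean transverse energy per unit azimuth is thus
\begin{equation}
F(\phi)=\frac1{4\pi}\int_{-\infty}^{\infty}\frac{dy}{(\gamma\cosh y-u\cos\phi)^3},\qquad \gamma=\sqrt{1+u^2},
\label{flow}
\end{equation}
with $\phi$ measured from $\bu$. A longitudinal boost only shifts the rapidity $y$. The harmonics of $F$ are
\begin{equation}
h_n(u)=\int_{-\pi}^{\pi}d\phi\,F\cos n\phi=\frac14\int dy\int_0^\infty dt\,t^2e^{-t\gamma\cosh y}I_n(tu).
\label{hn}
\end{equation}
The Bessel functions $I_n$ are positive and decrease with $n$, and $h_1=u$ is the mean transverse momentum. Hence $0\le h_n\le u$ for $n\ge1$.

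The Fourier series of Eq.(\ref{K0}) is
\begin{equation}
K_0(\Delta)=\frac{16}{\pi^2}\Big[1-2\sum_{n=2,4,\dots}\frac{\cos n\Delta}{(n^2-1)^3}\Big].
\label{series}
\end{equation}
To verify this, apply $\frac12(\partial/\partial\nu^2)^2$ at $\nu=1$ to the elementary series
\[
\sum_{n\in2\mathbf Z}\frac{e^{in\Delta}}{\nu^2-n^2}=\frac{\pi\cos[\nu(\Delta-\pi/2)]}{2\nu\sin(\nu\pi/2)},\qquad 0\le\Delta\le\pi .
\]
Eq.(\ref{K0}) gives $K_0(0)=3/2$ and $K_0''(0)=1/2$. For even $n$ one has $1-\cos n\Delta\le n^2(1-|\cos\Delta|)$, so Eq.(\ref{series}) implies
\begin{equation}
0\le K_0(\Delta)-\tfrac32\le\tfrac12(1-|\cos\Delta|).
\label{Kb}
\end{equation}
In particular $\frac12\le\frac32+\cos\Delta\le K\le\frac52$.

The quantity $Q_\times$ is linear in the energy flow of each chain. If $\epsilon_a$ is the visible energy of chain $a$ in its parent rest frame, averaging over the two orientations gives
\begin{equation}
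\av{Q_\times}=2\epsilon_1\epsilon_2\,(B+\bu_1\cdot\bu_2),
\label{Qx}
\end{equation}
\begin{equation}
B=\frac{16}{\pi^2}\Big[h_0(u_1)h_0(u_2)-2\sum_{n=2,4,\dots}\frac{h_n(u_1)h_n(u_2)\cos n\theta}{(n^2-1)^3}\Big],
\label{B}
\end{equation}
where $\theta$ is the angle between $\bu_1$ and $\bu_2$. The number of particles which share the energy $\epsilon_a$ is irrelevant.

We now sum this series for $\theta=0$ or $\pi$, where we call it $B_\parallel$. Put $a=u\cos\phi$, $b=u\sin\phi$ and $c=\sqrt{1+a^2}$. The momentum component of the emitted particle along the transverse direction $\phi$ is uniformly distributed on $[a-c,a+c]$. Its mean modulus is
\begin{equation}
g(\phi)=\int d\phi'\,F(\phi')\,|\cos(\phi-\phi')|=\frac{a^2+c^2}{2c}=c-\frac1{2c}.
\label{g}
\end{equation}
The Fourier coefficients of $|\cos\phi|$ are $(2/\pi)(-1)^{n/2}/(1-n^2)$ for even $n$, and vanish for odd $n$. Let a bar denote the average over $\phi$. Parseval's identity then gives $B_\parallel=4\,\overline{g_1\psi_2}$, where $\psi$ is the $\pi$-periodic solution of $\psi''+\psi=g$ and the subscripts refer to $u_1$ and $u_2$. This solution is
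\[
\psi=\tfrac12\big[c+b\arcsin(b/\gamma)\big].
\]
Indeed, $a'=-b$, $b'=a$, $c'=-ab/c$ and $[\arcsin(b/\gamma)]'=a/c$. These give $\psi'=\frac12a\arcsin(b/\gamma)$, and hence $\psi''+\psi=g$.

Next we use $(ac)'=-2bg$ and $b_2/b_1=a_2/a_1=u_2/u_1$. An integration by parts turns $2\,\overline{g_1b_2\arcsin(b_2/\gamma_2)}$ into $\overline{a_2^2c_1/c_2}$. Adding $2\,\overline{g_1c_2}$, we obtain
\begin{equation}
B_\parallel=\overline{3c_1c_2-c_1/c_2-c_2/c_1}\,,\qquad
B_\parallel\big|_{u_1=u_2=u}=1+\tfrac32u^2 .
\label{Bpar}
\end{equation}
The case $u_1=0$ follows by continuity. The second relation is the identity on which our results rest.

For a general angle we need the bounds
\begin{equation}
1+\tfrac32u_1u_2\le B\le B_\parallel+\tfrac12(u_1u_2+\bu_1\cdot\bu_2).
\label{Bb}
\end{equation}
For the first, note that Eq.(\ref{B}) is a Minkowski product of two vectors whose time components are $4h_0(u_a)/\pi$. By Eq.(\ref{Bpar}) their squared norms are $1+\frac32u_a^2$. The reversed Cauchy--Schwarz inequality gives $B\ge[(1+\frac32u_1^2)(1+\frac32u_2^2)]^{1/2}\ge1+\frac32u_1u_2$. For the second, $0\le h_n\le u$ gives $B-B_\parallel\le u_1u_2[K_0(\theta)-K_0(0)]$, and Eq.(\ref{Kb}) applies. We also note that $h_0=\frac\pi2\,\overline g\ge\frac\pi4$.

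\section{Length of the Decay Chain}

Consider a system with energy $E$ and momentum of magnitude $k$ in the parent rest frame, with an isotropic direction. Its transverse momentum $\mathbf V$ in the laboratory satisfies
\begin{equation}
\av{\mathbf V}=E\,\bu,\qquad \av{V^2}-|\av{\mathbf V}|^2=\tfrac13k^2(2+u^2).
\label{mom}
\end{equation}
For the events in (i), $\bu_1=-\bu_2$. The visible systems have $\epsilon_a=(M^2-m^2+s_a)/2M$ and $k_a^2=\epsilon_a^2-s_a$, where $m$ is the LSP mass. At fixed $s_1,s_2$, Eqs.(\ref{Qx}), (\ref{Bpar}) and (\ref{mom}) give
\[
\av{\MET^2}=\tfrac13(k_1^2+k_2^2)(2+u^2)+(\epsilon_1-\epsilon_2)^2u^2,\qquad
\av{Q_\times}=\epsilon_1\epsilon_2(2+u^2).
\]
Subtracting, we find the exact sum rule
\begin{equation}
\tfrac23\av{Q_\times}-\av{\MET^2}=\frac13\Big\langle(2+u^2)(s_1+s_2)-\big(\tfrac12+u^2\big)\frac{(s_1-s_2)^2}{M^2}\Big\rangle .
\end{equation}
Since $0\le s_a\le M^2$, one has $(s_1-s_2)^2/M^2\le s_1+s_2$. The right side is therefore at least $\frac12\av{s_1+s_2}$, which proves Eq.(\ref{res1}). For direct decays $s_a=0$ and $Q=Q_\times$, so $R=2/3$.

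To prove uniqueness, take two continuous weights which both give $R=2/3$ for direct decays at every $u$. The Fourier cosine coefficients $d_n$ of their difference are bounded and obey $\sum_n(-1)^nd_nh_n(u)^2=0$. Insert $(z/2)^n/n!\le I_n(z)\le e^z(z/2)^n/n!$ in Eq.(\ref{hn}). This shows that $h_n$ is of exact order $u^n$ as $u\to0$, and that $\sum_{n>N}h_n^2=O(u^{2N+2})$. Thus $d_0,d_1,\dots$ vanish in turn.

\section{Stau Coannihilation Region}

For the events in (ii), Eq.(\ref{mom}) gives
\[
\av{J^2}=\tfrac23\sum_aq_a^2(1+2u_a^2)+2q_1q_2\,\bu_1\cdot\bu_2 .
\]
Combining this with Eq.(\ref{Qx}) and the upper bound in Eq.(\ref{Bb}), we have
\[
\tfrac32\av{J^2}-\av{Q_\times}\ge\sum_aq_a^2(1+2u_a^2)-q_1q_2\,(u_1u_2+2B_\parallel).
\]
Now $1+2u^2=\overline{3c^2-2+a^2}$ and $u_1u_2=2\,\overline{a_1a_2}$. By Eq.(\ref{Bpar}), the right side equals
\[
\overline{3Y^2-2YZ+(q_1a_1-q_2a_2)^2}\,,\qquad Y=q_1c_1-q_2c_2,\quad Z=\frac{q_1}{c_1}-\frac{q_2}{c_2}.
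\]
The integrand is nonnegative unless $YZ>0$. In that case we may label the parents so that $Y,Z>0$. Then $q_1>q_2$ and $c_1/c_2>q_2/q_1$. Since $c_1\ge1$,
\[
Z\le q_1-q_2\,c_1/c_2\le q_1-q_2^2/q_1\le2(q_1-q_2).
\]
Thus $3Y^2-2YZ\ge-Z^2/3\ge-\frac43(q_1-q_2)^2$, and
\[
\av{J^2}\ge\tfrac23\av{Q_\times}-\tfrac89(q_1-q_2)^2 .
\]
The lower bound in Eq.(\ref{Bb}) gives $\av{Q_\times}\ge2q_1q_2$, and Eq.(\ref{res2}) follows. The derivation also covers squarks produced in $\tilde g\to q\tilde q$, with the extra quark counted as radiation.

With recoil, the missing momentum vector is $-\mathbf J-\mathbf X$. If both squarks decay with the same $f=q_a/M_a\le\frac12$, then $\av{\mathbf J}=-f\mathbf X$ and
\begin{equation}
\av{\MET^2}=\av{J^2}+(1-2f)\av{X^2}\ge\av{J^2}.
\label{recoil}
\end{equation}
So $\av{\MET^2}\ge\frac23\av{Q_\times}$ for identical squark decays, whatever the recoil.

\section{Hyperbolic Branch}

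We set $M=1$. Let $E'$ and $k'$ be the energy and momentum, in the gluino rest frame, of all the invisible particles of one chain. Define $T'=E'^2+k'^2/3$. We first show that the single condition
\begin{equation}
\av{T'}\le A\av{E'},\qquad 0<A<1,
\label{cond}
\end{equation}
implies $R\le r(A)$. We then show that the condition is inherited along the cascade, and finally compute $A$ for the first step.

\paragraph{The gluino pair}
Put $e=\av{E'}$ and $\epsilon=1-e$. Since $e^2\le\av{T'}$, Eq.(\ref{cond}) gives $e\le A$. Let $N=2+\frac12(u_1^2+u_2^2)$. The two chains are independent and identically distributed, so Eq.(\ref{mom}) gives
\[
\av{\MET^2}=\tfrac43\av{k'^2}+(\av{T'}-e^2)(u_1^2+u_2^2)+e^2X^2\le2(\av{T'}-e^2)N+e^2X^2 .
\]
Here $2(\av{T'}-e^2)\le2e(A-e)\le r\epsilon^2$, because
\[
r\epsilon^2-2e(A-e)=\frac{[A-(2-A)e]^2}{2(1-A)} .
\]
From Eqs.(\ref{Qx}) and (\ref{Bb}), together with $|u_1-u_2|\le X$, we have
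\[
\av{Q_\times}\ge\epsilon^2(2+3u_1u_2+2\,\bu_1\cdot\bu_2)\ge\epsilon^2(N-\tfrac12X^2).
\]
Therefore, for any recoil,
\begin{equation}
\av{\MET^2}\le r\av{Q_\times}+(e^2+\tfrac12r\epsilon^2)X^2 .
\label{HB1}
\end{equation}

The radiation which causes the recoil also contributes to $Q$. Its scalar transverse momentum is at least $X$. Using $K\ge\frac32+\cos\Delta$ and $h_0\ge\frac\pi4$, the pairs made of one radiated particle and one decay product contribute at least
\[
2\epsilon\Big[\tfrac32X\big(h_0(u_1)+h_0(u_2)\big)+\mathbf X\cdot(\bu_1+\bu_2)\Big]
\ge2\epsilon\Big(\frac{3\pi}4X-X^2\Big)\ge\tfrac52\epsilon X^2
\]
when $X\le1$. Since $1-A\le\epsilon\le1$, we have $r\epsilon(\frac52-\frac12\epsilon)\ge2r(1-A)=A^2\ge e^2$. These pairs thus cover the last term of Eq.(\ref{HB1}), and $\av{\MET^2}\le r\av{Q}$.

As an example, take a flat decay into $n$ visible particles and a massless LSP. For $n\ge2$ the variable $2E'$ has density proportional to $2E'(1-2E')^{n-2}$. Then $A=2/(n+2)$, and
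\[
R\le\frac{2}{n(n+2)} .
\]
In this example $e=A/(2-A)$, so $\av{\MET^2}/\av{Q_\times}$ tends to $r(A)$ at large boost. The function $r$ is thus the best possible for a bound based on $Q_\times$.

\paragraph{The cascade}
Fix a channel of the first step, in which $\tilde\chi_i$ has mass $m_i\le\frac12$, energy $E\le\frac58$ and momentum $k$. Let $T=E^2+k^2/3$. We claim that $\av{T}\le A\av{E}$ with $A\ge\frac12$ implies Eq.(\ref{cond}), however $\tilde\chi_i$ decays.

In the rest frame of $\tilde\chi_i$, let the invisible system have energy $m_ix$ and momentum $m_iy$. Kinematics requires $0\le y\le x$ and $x+y\le1$, and a stable $\tilde\chi_i$ corresponds to $(x,y)=(1,0)$. Let $\vartheta$ be the angle of this momentum to the flight direction of $\tilde\chi_i$. Because $\tilde\chi_i$ has spin $\frac12$, the density of $\cos\vartheta$ is $\frac12(1+\kappa\cos\vartheta)$, where $|\kappa|\le1$ may depend on $E$, $x$ and $y$. The distribution of $(x,y)$ does not depend on $E$.

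We have $E'=Ex+ky\cos\vartheta$ and $E'^2-k'^2=m_i^2(x^2-y^2)$. Averaging over $\vartheta$ gives
\[
E'\to Ex+\tfrac13\kappa ky,\qquad T'\to T\,(x^2+\tfrac13y^2)+\tfrac89\kappa Ekxy .
\]
At fixed $(x,y)$ it follows that
\begin{equation}
\av{T'-AE'}\le-A\av{E}\,(x-x^2-\tfrac13y^2)+y\,\big\langle k\,\big|\tfrac89Ex-\tfrac13A\big|\big\rangle .
\label{inherit}
\end{equation}
Let $L=\frac13\max(1,4x-1)$. For $x\le\frac12$ we have $x-x^2\ge y-y^2$ and $y\le\frac12$. For $x\ge\frac12$ we have $x-x^2\ge xy$ and $y\le1-x$. In both cases $x-x^2-\frac13y^2\ge yL$. Also $E\le\frac32A$ implies $|\frac89Ex-\frac13A|\le AL$. As $k\le E$, the right side of Eq.(\ref{inherit}) is not positive, which proves the claim. Eq.(\ref{cond}) is linear, so it holds for the sum over channels as well.

\paragraph{The first step}
Heavy squark exchange generates scalar, vector and tensor four-fermion operators \cite{Gambino}, whose coefficients we leave arbitrary and complex. Let $P$, $p$ and $\ell$ be the four-momenta of the gluino, of $\tilde\chi_i$ and of the quark pair, and let $s=\ell^2$. Write $\xi=m_i$ for the moment, and define
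\[
D_\eta=1+\xi^2+2\eta\xi-s,\qquad D_\pm=(1\pm\xi)^2-s,\qquad\lambda=D_+D_- .
\]
For massless quarks the vector operators produce different helicities from the other two. The scalar and tensor operators produce the pair with angular momentum $0$ and $1$ respectively. The three types therefore do not interfere after integration over the orientation of the pair. Up to nonnegative factors, their squared amplitudes are
\begin{align*}
\mbox{scalar:}&\quad s\,(P\cdot p+\eta\xi)=\tfrac12sD_\eta,\\
\mbox{vector:}&\quad 2(P\cdot\ell)(p\cdot\ell)+s\,P\cdot p+3\eta\xi s=\tfrac12(\lambda+3sD_\eta),\\
\mbox{tensor:}&\quad 4(P\cdot\ell)(p\cdot\ell)-s\,P\cdot p=\tfrac12(2\lambda+3sD_0).
\end{align*}
In each line $\eta\in[-1,1]$ measures the interference between the two chiralities of the $\tilde g\tilde\chi_i$ bilinear. Since $D_\eta$ is a convex combination of $D_\pm$, every contact interaction gives
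\[
\frac{d\Gamma}{ds}\propto\sqrt\lambda\,\big[\alpha\lambda+s(\beta_+D_++\beta_-D_-)\big],\qquad
\alpha,\beta_\pm\ge0,\quad\beta_++\beta_-\ge\tfrac32\alpha .
\]
Dividing by $\sqrt\lambda\,D_-(2D_++3s)$ leaves
\[
\frac\alpha2+\frac{s}{2D_++3s}\Big[\beta_++\beta_--\tfrac32\alpha+\beta_+\Big(\frac{D_+}{D_-}-1\Big)\Big],
\]
which is nondecreasing in $s$.

Put $z=s/(1-\xi)^2\in[0,1]$. The divisor is proportional to $(1-z)^{3/2}G(\rho z)$, where $G(t)=(2+t)\sqrt{1-t}$ and $\rho=(1-\xi)^2/(1+\xi)^2\le1$. The ratio $G(\rho z)/G(z)$ is nondecreasing, because $-tG'/G=3t^2/[2(1-t)(2+t)]$ increases with $t$. Every spectrum is thus a nondecreasing function of $z$ times the reference density
\begin{equation}
\tfrac43(1-z)^2(2+z),\qquad\av{z}_0=\tfrac4{15},\quad\av{z^2}_0=\tfrac19 .
\label{ref}
\end{equation}
The energy is $E=\frac12[1+\xi^2-(1-\xi)^2z]$, and $T/E=(4E^2-\xi^2)/3E$ decreases with $z$. Chebyshev's integral inequality, applied with the reference density weighted by $E$, gives
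\[
\frac{\av{T}}{\av{E}}\le\frac{4\av{E^2}_0-\xi^2}{3\av{E}_0}=A(\xi).
\]
The derivative of $A(\xi)$ is a positive multiple of $100+22\xi+832\xi^2+1592\xi^3+932\xi^4+572\xi^5$. Thus the heaviest $\tilde\chi_i$ supplies a value of $A$ valid in all channels, and $A\ge52/99>\frac12$. This completes the derivation of Eq.(\ref{res3}).

We note that the familiar ratio $\av{\MET^2}/\av{H_T^2}$, with $H_T=\sum_ip_i$, cannot give such a separation. For direct decays it runs from $0.52$ at threshold to $1/7$ at infinite boost. Compare this with the tensor decay to a massless LSP at threshold, whose spectrum is Eq.(\ref{ref}). There $\av{\MET^2}=26/135$, and each chain has $\av{H_T}=\frac\pi4\cdot\frac{19}{30}$ and $\av{H_T^2}\le\frac23\av{\epsilon_a^2}=\frac{37}{135}$. The ratio then lies between $0.18$ and $0.20$, inside the range of the direct decays.

\section{Radiation and Cuts}

The observable can be made independent of a jet algorithm by omitting all pairs with $\Delta_{ij}<\delta$, where $0<\delta\le\pi/2$. The resulting $Q_\delta$ is soft and collinear safe. Since $Q_\delta\le Q$, the Stau-Co bound is unchanged. At LO the HB bound becomes
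\begin{equation}
R_\delta\le\frac{r(A)}{1-5\pi\delta/32},
\label{delta}
\end{equation}
which is below $1/2$ for $\delta=0.2$ and $\xi=0.35$.

To derive this, let $C(\Delta)$, $-\pi\le\Delta\le\pi$, be the correlation of the two back-to-back flows in Eq.(\ref{flow}). Each flow is symmetric and decreases away from its own axis, so $C$ is even and nondecreasing in $|\Delta|$. Its mean over $|\Delta|<\delta$ is thus at most its mean with the density $(1+\cos\Delta)/2\pi$, which equals $(h_0^2-u^2)/2\pi$. Using $h_n\le u$ and $K_0(0)=\frac32$ in Eqs.(\ref{B}) and (\ref{Bpar}) gives $h_0^2-u^2\le\pi^2/16$. As $K\le\frac52$, the omitted part of $B-u^2=1+\frac12u^2$ is at most $5\pi\delta/32$. Eq.(\ref{delta}) follows from Eq.(\ref{HB1}).

Untagged radiation lowers the Stau-Co bound. Let $w$ be the share of $\av{Q}$ due to pairs which contain a radiated particle. For identical squark decays, and for gluinos with $\xi=0.35$, Eqs.(\ref{res2}), (\ref{recoil}) and (\ref{HB1}) give
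\begin{equation}
R_{\rm Stau\mbox{-}Co}\ge\tfrac23(1-w),\qquad
R_{\rm HB}\le\tfrac9{20}(1-w)+\tfrac25\,\frac{\av{X^2}}{\av{Q}} .
\end{equation}
Here we used $e^2+\frac12r\epsilon^2\le\frac25$ for $0\le e\le A=\frac35$. Both bounds carry the factor $1-w$, and the remainder is quadratic in the recoil. The share $w$ need not be small, since radiation in squark and gluino production is substantial \cite{Alwall}. The two tests thus differ in practice. A value $R>0.45$ excludes the HB class without any knowledge of $w$, provided $X\le M$. To exclude the Stau-Co class one must estimate $w$ or identify the radiation.

Several effects are left open. Selection cuts which remove a share $v$ of the summed $Q$ can raise the HB bound by up to $1/(1-v)$. A cut $\MET>t$ can lower the summed $\MET^2-\frac23Q$ of a squark sample by up to $t^2$ per rejected event. We have not computed detector effects, backgrounds or QCD corrections to the decays. The top mass and finite squark masses affect the HB argument only through the number $A$. They shift it by terms of order $m_t/M$ and $M^2/m_{\tilde q}^2$, which we have not evaluated, and a gap remains as long as $A<2/3$. Direct electroweakino production, third generation squarks, hadronic $W$, $Z$ and $h$ decays in the squark chains, and the loop decay $\tilde g\to g\tilde\chi_i^0$ lie outside (ii) and (iii). Finally, $R$ identifies a decay pattern. As in \cite{Liu,FLN}, the step from that pattern to the origin of dark matter relies on the mass orderings which characterize the two regions.

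\end{document}
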